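\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Distances in spectra of Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^m(\beta)$ be the set of values at $\beta>1$ of polynomials with coefficients in $\{0,1,\dots,m\}$. For every quadratic Pisot number $\beta$ and every $m>\beta-1$, we find all distances between consecutive points of $X^m(\beta)$, decide which of them occur infinitely often, and give their frequencies. If $\beta$ has norm $\pm b$, then at most $b+2$ distances occur infinitely often, and at most four when $m$ is large. Both bounds are optimal. For a Pisot number of higher degree, the number of such distances is bounded independently of $m$, but no bound depends on the degree and the norm only.
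\end{abstract}

\section{Introduction}

For a real base $\beta>1$ and a positive integer $m$, consider the spectrum
$$
X^m(\beta)=\Big\{\sum_{j=0}^n a_j\beta^j : n\in\N,\ a_j\in\{0,1,\dots,m\}\Big\}=\{0=y_0<y_1<y_2<\cdots\}\,.
$$
The distances $y_{k+1}-y_k$, and especially their lower limit $l^m(\beta)$ and upper limit $L^m(\beta)$, have been studied since the paper of Erd\H{o}s, Jo\'o and Komornik from 1990~\cite{EJK}. We always assume $m>\beta-1$. Greedy expansions then show that no distance exceeds $1$. Following the work of Bugeaud~\cite{Bugeaud}, Akiyama and Komornik~\cite{AK} and others, Feng~\cite{Feng} proved that in this range $l^m(\beta)>0$ if and only if $\beta$ is a Pisot number. For a Pisot number the distances take finitely many values, and Feng and Wen showed in 2002~\cite{FengWen} that their sequence is generated by a substitution. Thus all but finitely many terms of the sequence lie in the set
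$$
\cD^m(\beta)=\{\Delta : \Delta=y_{k+1}-y_k \text{ for infinitely many } k\}\,.
$$

The substitution can be computed for any given pair $(\beta,m)$, and Garth and Hare~\cite{GarthHare} found it for a family of bases with $m=\lfloor\beta\rfloor$. Explicit results valid for all $m$ have been confined to quadratic units. The value $l^m(\beta)$ was found for the golden ratio by Komornik, Loreti and Pedicini in 2000~\cite{KLP}, and for all quadratic Pisot units by Komatsu~\cite{Komatsu} and by Borwein and Hare~\cite{BorweinHare}. The other distances for the golden ratio were considered by Hare in 2004~\cite{Hare}. The work closest to ours is that of Mas\'akov\'a, Pastir\v c\'akov\'a and Pelantov\'a~\cite{MPP}. They proved that for a quadratic Pisot unit, $\cD^m(\beta)$ is contained in a set of the form $\{u,v,u+v\}$, and computed the three values and their frequencies. Their tool is the cut-and-project scheme, which has also been applied to spectra in the complex plane~\cite{HejdaPelantova,HMV} and to related self-similar sets~\cite{BandtMeyer}.

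We settle the case of an arbitrary quadratic Pisot number. The number of distances turns out to be governed by the norm of the base.

\begin{thm}\label{t:1}
Let $\beta$ be a quadratic Pisot number with conjugate $\beta'$, and let $b=|\beta\beta'|$.
\begin{enumerate}
\item For every $m>\beta-1$ we have $\#\cD^m(\beta)\leq b+2$. For each $b\geq1$, equality holds when $\beta^2=b\beta+b$ and $m=2b$.
\item There is an exponentially growing sequence of integers $m_0<m_1<\cdots$ such that the following holds for all large $m$. If $m_n\leq m\leq m_n+b-2$ for some $n$, then $\#\cD^m(\beta)=4$. Otherwise $\cD^m(\beta)$ is of the form $\{u,v,u+v\}$.
\end{enumerate}
\end{thm}

Theorem~\ref{t:explicit} lists the distances for every $m>\beta-1$, including those which occur only finitely often, and so it gives both $l^m(\beta)$ and $L^m(\beta)$. The frequencies are determined in Theorem~\ref{t:freq}. For $b=1$ one recovers the three distances of~\cite{MPP}.

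The proof does not approximate the spectrum by a cut-and-project set. We describe it exactly, as a union of arithmetic progressions whose end-points obey a simple recurrence. The distances are then produced by the subtractive Euclidean algorithm, as in the three-distance theorem (see~\cite{Slater}). In that theorem, the distance $u+v$ disappears just when $|u-v|$ is about to appear. In the spectrum, the two coexist for exactly $b-1$ values of $m$.

In higher degree the number of distances is still bounded, but the norm no longer controls it.

\begin{thm}\label{t:2}
Let $d\geq3$.
\begin{enumerate}
\item For every Pisot number $\beta$ of degree $d$ there is $C=C(\beta)$ such that for all $m>\beta-1$,
$$
\#\cD^m(\beta)\leq C\quad\text{and}\quad C^{-1}m^{1-d}\leq l^m(\beta)\leq L^m(\beta)\leq Cm^{1-d}\,.
$$
\item For every such $\beta$ and all large $m$, we have $\#\cD^m(\beta)\geq d+1$.
\item For every $N$ there is a Pisot unit $\beta$ of degree $d$ such that $\#\cD^m(\beta)\geq N$ for infinitely many $m$.
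\end{enumerate}
\end{thm}

Together with Feng's theorem, the two statements give a converse to the result of~\cite{MPP}.

\begin{coro}\label{c:converse}
Let $\beta>1$. The distances in $X^m(\beta)$ take at most three values, up to finitely many exceptions, for every $m>\beta-1$ if and only if $\beta$ is an integer or a quadratic Pisot unit.
\end{coro}

\section{Spectrum as a union of arithmetic progressions}\label{sec:runs}

In Sections~\ref{sec:runs}--\ref{sec:values}, $\beta$ is a quadratic Pisot number with minimal polynomial $x^2-ax+\eps b$, where $b\geq1$ and $\eps=\pm1$. We put
$$
\theta=|\beta'|=b/\beta\,,\qquad c=a-b-\eps=(\beta-\eps)(1-\theta)\geq1\,.
$$
Thus $\beta'=\eps\theta$ and $a\geq b$. If $\eps=1$, then $\lfloor\beta\rfloor=a-1\geq b+1$, and if $\eps=-1$, then $\lfloor\beta\rfloor=a$. We fix $m\geq\lfloor\beta\rfloor$ and write $X=X^m(\beta)$ and $\N=\{0,1,2,\dots\}$.

Every $x\in\Z[\beta]$ has a unique expression $x=[Q,P]:=P-Q\beta'$ with $Q,P\in\Z$. We call $Q=Q(x)$ the \emph{index} and $P$ the \emph{level} of $x$. Two numbers have the same index exactly when they differ by an integer, and
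\begin{equation}\label{eq:mult}
\beta\,[Q,P]=[P,\,aP-\eps bQ]\,.
\end{equation}

\begin{prop}\label{p:runs}
There are strictly increasing functions $\phi,\psi:\N\to\N$, with $\phi(0)=0$, such that
\begin{equation}\label{eq:X}
X=\{[Q,P] : Q\geq0,\ \phi(Q)\leq P\leq\psi(Q)\}\,.
\end{equation}
With $f(P)=\#\{Q:\phi(Q)\leq P\}$ and $g(P)=\#\{Q:\psi(Q)<P\}$, they satisfy
\begin{equation}\label{eq:rec}
\begin{array}{lll}
\phi(P)=aP-b(f(P)-1)\,, & \psi(P)=aP-bg(P)+m & \text{if }\eps=1\,,\\[1mm]
\phi(P)=aP+bg(P)\,, & \psi(P)=aP+b(f(P)-1)+m & \text{if }\eps=-1\,.
\end{array}
\end{equation}
Moreover, $f>g$ and $\psi\geq\phi+m$ on $\N$, and the end-points $\lambda_Q=[Q,\phi(Q)]$, $\rho_Q=[Q,\psi(Q)]$ satisfy
\begin{equation}\label{eq:incr}
\lambda_{Q+1}-\lambda_Q>1\,,\qquad \rho_{Q+1}-\rho_Q>1\,.
\end{equation}
\end{prop}

\begin{proof}
Put $\phi(0)=0$ and $\psi(0)=m$. For $P=1,2,\dots$ define first $\phi(P)$ and then $\psi(P)$ by~\eqref{eq:rec}, counting in $f$ and $g$ the values defined so far. As long as these values increase strictly, $f$ and $g$ grow by $0$ or $1$ at each step. By induction, all increments of $\phi$ and $\psi$ lie in $\{a,a-\eps b\}$. They are at least $1$, and at least $2$ when $\eps=1$. Hence values defined later never alter a count which has already been used, and~\eqref{eq:rec} holds as stated. The increments of $\lambda_Q$ and $\rho_Q$ lie in $\{\beta,\beta-\eps b\}$. For $\eps=1$ we have $\beta-b=1+c-\theta>1$, so~\eqref{eq:incr} holds in both cases.

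Let $\iota=0$ if $\eps=1$ and $\iota=1$ if $\eps=-1$. We show by induction on $P$ that
$$
f(P)>g(P+\iota)\quad\text{and}\quad \phi(P+1)\leq\psi(P)+1-\iota\,.
$$
Put $R=g(P+\iota)$. As $\psi(P)\geq P+1$, we have $R\leq P$. If $R\geq1$, the induction hypothesis gives $\phi(R)\leq\psi(R-1)+1-\iota\leq P$. The bound $\phi(R)\leq P$ is also true for $R=0$, and it means that $f(P)>R$. The second inequality follows, because by~\eqref{eq:rec}
$$
\psi(P)+1-\iota-\phi(P+1)\geq m-\lfloor\beta\rfloor+b\big(f(P)-1-g(P+\iota)\big)\,.
$$
In particular $f>g$, and so $\psi-\phi=m+b(f-1-g)\geq m$.

Let $Y$ be the right-hand side of~\eqref{eq:X}. Its points have levels $P\geq0$, and those of level $P$ have the indices $g(P),\dots,f(P)-1$. This range is non-empty and $m\geq b$. By~\eqref{eq:mult} and~\eqref{eq:rec}, the levels of the points of index $P$ in $\beta Y+\{0,\dots,m\}$ are therefore exactly $\phi(P),\dots,\psi(P)$. Hence $Y=\beta Y+\{0,\dots,m\}$. Since $0\in Y$, we get $X\subset Y$. Conversely, for each $n$ a point $y\in Y$ can be written as $\beta^nz+x$ with $z\in Y$ and $x\in X$. By~\eqref{eq:incr} we have $Y\subset\{0\}\cup[1,\infty)$, so $z=0$ when $\beta^n>y$.
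\end{proof}

The spectrum is thus the union of the progressions $\{\lambda_Q,\lambda_Q+1,\dots,\rho_Q\}$, $Q\geq0$. This gives it a convexity property.

\begin{coro}\label{c:convex}
Let $x,y\in X$ and $z\in\Z[\beta]$ satisfy $Q(x)<Q(z)<Q(y)$, $|z-x|\leq1$ and $|z-y|\leq1$. Then $z\in X$.
\end{coro}

\begin{proof}
By~\eqref{eq:incr}, $\lambda_{Q(z)}<\lambda_{Q(y)}-1\leq y-1\leq z\leq x+1\leq\rho_{Q(x)}+1<\rho_{Q(z)}$.
\end{proof}

\section{Representations of differences}\label{sec:height}

The \emph{height} $H(x)$ of $x\in\Z[\beta]$ is the least $H$ such that $x$ is a finite sum $\sum_{j\geq0}a_j\beta^j$ with integers $|a_j|\leq H$. Clearly $x\in X-X$ if and only if $H(x)\leq m$. For differences we use the notation
$$
\pr{p,q}=[q,\eps p]=\eps(p-q\theta)\,.
$$
By~\eqref{eq:mult}, for all integers $p,q,r$,
\begin{equation}\label{eq:step}
\pr{p,q}=\eps\beta\pr{q,r}-(aq-\eps p-br)\,.
\end{equation}
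A \emph{continuation} of $(p,q)$ is an integer sequence $k=(k_j)_{j\geq-1}$ with $k_{-1}=p$ and $k_0=q$. It is \emph{positive} if $k_j\geq1$ for all $j\geq0$. Its \emph{digits} are
$$
e_j(k)=ak_j-\eps k_{j-1}-bk_{j+1}\,,\qquad j\geq0\,.
$$
For $M\in\Z$, the \emph{$M$-greedy} continuation is given by
\begin{equation}\label{eq:greedy}
k_{j+1}=\Big\lfloor\frac{ak_j-\eps k_{j-1}-M}{b}\Big\rfloor\,.
\end{equation}
Its digits lie in $[M,M+b-1]$.

\begin{de}
For $0\leq p\leq q$, $q\geq1$, let $h(p,q)$ be the largest $M$ such that $(p,q)$ has a positive continuation with all digits at least $M$.
\end{de}

The first digit of a positive continuation is at most $aq-\eps p-b$, so $h$ is finite. The \emph{constant} continuation $p,q,q,q,\dots$ shows that
\begin{equation}\label{eq:const}
h(p,q)\geq\min\{(a-b)q-\eps p,\ cq\}\geq cp\,.
\end{equation}
Adding two continuations, we obtain
\begin{equation}\label{eq:super}
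h(p_1+p_2,q_1+q_2)\geq h(p_1,q_1)+h(p_2,q_2)\,.
\end{equation}

\begin{prop}\label{p:height}
Let $0\leq p\leq q$, $q\geq1$, and $x=\pr{p,q}$.
\begin{enumerate}
\item $h(p,q)\geq M$ if and only if the $M$-greedy continuation of $(p,q)$ is positive.
\item $H(x)=h(p,q)+b$.
\item $h(p,q)\leq(1-\theta)|x'|<H(x)$, where $x'$ is the conjugate of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h=h(p,q)$, and let $k$ be a positive continuation with digits at least $h$. We claim that every continuation $l$ with digits at most $h+b-1$ is positive. The sequence $z=l-k$ has $z_{-1}=z_0=0$ and $e_j(z)<b$. If $0\leq z_{j-1}\leq z_j$, then
$$
bz_{j+1}>az_j-\eps z_{j-1}-b\geq bz_j+cz_{j-1}-b\geq b(z_j-1)\,,
$$
so $z_{j+1}\geq z_j$. Thus $l\geq k$, which proves the claim and item 1.

Suppose that $H(x)\leq h+b-1$. Then $x$ is a finite sum $-\sum_{j\geq0}a_j(\eps\beta)^j$ with $|a_j|\leq h+b-1$. By~\eqref{eq:step}, the tails $-\sum_{i\geq j}a_i(\eps\beta)^{i-j}$ have the form $\pr{l_{j-1},l_j}$, where $l$ is a continuation with digits $a_j$. It is eventually zero, contrary to the claim. Hence $H(x)\geq h+b$.

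For the opposite inequality put $A=h+b$. Let $l$ be the $(h+1)$-greedy continuation and $x_j=\pr{l_{j-1},l_j}$. The digits of $l$ lie in $[1,A]$, and there is a least $J\geq0$ with $l_{J+1}\leq0$. By~\eqref{eq:step},
$$
x=(\eps\beta)^Jx_J-\sum_{j<J}e_j(l)(\eps\beta)^j\,,\qquad x_J=l_J\beta-e\,,
$$
where $e=al_J-\eps l_{J-1}\leq e_J(l)\leq A$. It remains to check that $e\geq-A$ and $l_J\leq A$. For $\eps=-1$ this follows from $1\leq l_J\leq e$. For $\eps=1$ we have $\beta>2$, and $x_0\leq p\leq A$ by~\eqref{eq:const}. From $x_{j+1}=(x_j+e_j(l))/\beta$ we get $x_j\leq A$ for all $j$. Hence $e\geq-x_J\geq-A$ and $l_J=(x_J+e)/\beta\leq A$. This proves item 2.

The right inequality in item 3 follows by conjugating a finite representation of $x$. For the left one, put $t_j=-\pr{k_{j-1},k_j}'=\beta k_j-\eps k_{j-1}$. Then $t_0=|x'|$, and the conjugate of~\eqref{eq:step} gives $t_j\geq h+\theta t_{j+1}$. As $k$ is positive, there are infinitely many $J$ with $k_{J-1}\leq k_J$. For them $t_J>0$, and so $t_0\geq h(1+\theta+\dots+\theta^{J-1})$.
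\end{proof}

\begin{rem}\label{r:compute}
For $b=1$ we get $H(x)=\lfloor(1-\theta)|x'|\rfloor+1$. In general, items 2 and 3 leave $b$ candidates for $H(x)$, and item 1 decides among them in finitely many steps. Indeed, $k_{j-1}-\theta k_j$ stays bounded along~\eqref{eq:greedy}. So a positive greedy continuation either repeats a pair of consecutive terms, or reaches a pair with $M/c\leq k_{j-1}\leq k_j$, to which~\eqref{eq:const} applies.
\end{rem}

\section{Complement of the spectrum}\label{sec:complement}

A long distance can only occur where certain points are missing from $X$. Put $\rho_Q=-\infty$ for $Q<0$. The complement of $X$ in $\Z[\beta]$ is the disjoint union of
$$
\cR=\{x: x>\rho_{Q(x)}\}\quad\text{and}\quad\cL=\{x: Q(x)\geq0,\ x<\lambda_{Q(x)}\}\,.
$$
For levels $P\geq0$ we have
\begin{equation}\label{eq:rows}
[Q,P]\in\cR\iff Q<g(P)\,,\qquad [Q,P]\in\cL\iff Q\geq f(P)\,.
\end{equation}

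\begin{de}
A crossing is a pair $(x,y)\in\cR\times\cL$. Its index is $Q(x)$ and its difference is $y-x$. A number is persistent if it is the difference of crossings of arbitrarily large index.
\end{de}

For $w=\pr{p,q}$ and $Q,Q+q\geq0$, define the integers
$$
E_Q(w)=\rho_Q+w-\lambda_{Q+q}+1\,,\qquad
r_Q(q)=\begin{cases} f(Q+q)-g(Q)&\text{if }\eps=1\,,\\ f(Q)-g(Q+q)&\text{if }\eps=-1\,.\end{cases}
$$
Since $E_Q(w)=\psi(Q)-\phi(Q+q)+\eps p+1$, the recurrence~\eqref{eq:rec} gives
\begin{equation}\label{eq:E}
E_Q(w)=b\,r_Q(q)-(aq-\eps p)+m-b+1\,.
\end{equation}
In the rest of this section, $M=m-2b+2$.

\begin{lem}\label{l:cross}
Let $Q,q\geq0$ and $p,r\in\Z$.
\begin{enumerate}
\item A crossing of index $Q$ with difference $\pr{p,q}$ exists if and only if $aq-\eps p-b(r_Q(q)+1)\geq M$.
\item A crossing with difference $\pr{q,r}$ whose two points have levels $Q$ and $Q+q$, in some order, exists if and only if $r\geq r_Q(q)+1$. It can then be chosen with index at least $g(Q)-1$.
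\end{enumerate}
\end{lem}

\begin{proof}
The crossing in item 1 exists if and only if $\rho_Q+1+\pr{p,q}\leq\lambda_{Q+q}-1$, that is, $E_Q(\pr{p,q})\leq-1$. Now apply~\eqref{eq:E}. The crossing in item 2 must be $([R,Q],[R+r,Q+q])$ if $\eps=1$, and $([R,Q+q],[R+r,Q])$ if $\eps=-1$. The statement follows from~\eqref{eq:rows} by taking the largest $R$ for which the first point is in $\cR$.
\end{proof}

The next proposition is the source of the delay $b-1$ in Theorem~\ref{t:1}. It says that $w$ is persistent exactly when it has no representation with digits of modulus at most $m-(b-1)$.

\begin{prop}\label{p:persistent}
Let $w=\pr{p,q}$ with $1\leq p<q$. Then $w$ is persistent if and only if $m\leq H(w)+b-2$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:height}, the inequality is equivalent to $h(p,q)\geq M$.

Let $\pr{p,q}$ be persistent, where for the moment we only assume $p,q\geq1$, and put $r=\lfloor(aq-\eps p-M)/b\rfloor$. By Lemma~\ref{l:cross}, we have $r>r_Q(q)$ for infinitely many $Q$, and $\pr{q,r}$ is persistent. We check that $r\geq1$. For $\eps=1$ this follows from $r_Q(q)\geq f(Q)-g(Q)>0$. For $\eps=-1$, suppose that $r\leq0$, and take a crossing $([R,P+q],[R+r,P])$. Then
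$$
P+q>\psi(R)\geq\phi(R+r)+m>P+m\,.
$$
Hence $br\geq aq+p-(M+b-1)\geq q-m>0$, a contradiction. Iterating this step, we see that the $M$-greedy continuation is positive. So a persistent $w$ has $h(p,q)\geq M$.

Conversely, let $h(p,q)\geq M$. We first find a continuation $k$ with digits at least $M$ and with $k_j\geq2$ for all $j\geq0$. If $M\leq c$, the constant one will do, by~\eqref{eq:const}. If $M>c$, take the $M$-greedy one, which is positive, and suppose that $k_j=1$ for some $j\geq1$. For $\eps=1$ we get $bk_{j+1}\leq a-1-M<b$, which is impossible. For $\eps=-1$ we have $ak_j+k_{j-1}\leq ak_{j-1}+k_{j-2}$, because $k_{j-1},k_{j-2}\geq1$. Then~\eqref{eq:greedy} gives $k_{j+1}\leq k_j=1$, and so $bk_{j+2}\leq a+1-M<b$, which is again impossible.

There are arbitrarily large $J$ with $k_{J-1}\leq k_J$. For such $J\geq1$ consider the pair
$$
\big([-1,0],[k_J-1,k_{J-1}]\big)\ \text{ if }\eps=1\,,\qquad \big([-1,k_{J-1}],[k_J-1,0]\big)\ \text{ if }\eps=-1\,.
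$$
It is a crossing. Indeed, $k_J\geq2$ gives $\phi(k_J-1)>0$, and for $\eps=1$ it gives $\phi(k_J-1)>k_J$, as $\phi(1)=a\geq3$. Its difference is $\pr{k_{J-1},k_J}$. Since $e_{J-1}(k)\geq M$, Lemma~\ref{l:cross} yields a crossing of index $0$ with difference $\pr{k_{J-2},k_{J-1}}$.

Now let $(x,y)$ be a crossing of index $Q\geq0$ with difference $\pr{k_{j-1},k_j}$, $j\geq1$. After adding the same non-negative integer to $x$ and $y$, we may assume that $y=\lambda_{Q+k_j}-1$. The level of $y$ is then $\phi(Q+k_j)-1>Q$, and the level of $x$ exceeds $\psi(Q)>Q$. So Lemma~\ref{l:cross} yields a crossing of index greater than $Q$ with difference $\pr{k_{j-2},k_{j-1}}$. Applying this for $j=J-1,\dots,1$, we arrive at a crossing of index at least $J-1$ with difference $w$.
\end{proof}

\section{Values of distances and frequencies}\label{sec:values}

We run the subtractive Euclidean algorithm on $u_0=\beta-\lfloor\beta\rfloor$ and $v_0=1-u_0$:
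$$
(u_{n+1},v_{n+1})=\begin{cases}(u_n-v_n,\ v_n)&\text{if }u_n>v_n\,,\\ (u_n,\ v_n-u_n)&\text{if }u_n<v_n\,.\end{cases}
$$
Put
$$
\Delta_n=u_n+v_n\,,\qquad w_n=u_n-v_n\,,\qquad m_n=H(w_n)\,.
$$
Each pair $u_n,v_n$ is a basis of $\Z[\beta]$. We have $\Delta_0=1$ and $\Delta_{n+1}=\max\{u_n,v_n\}$. The numbers $\Delta_n$ decrease to $0$, both $u_n$ and $v_n$ occur among $\Delta_{n+1},\Delta_{n+2},\dots$, and by induction
\begin{equation}\label{eq:list}
\{1,u_0,v_0,|w_0|,\dots,|w_{n-1}|\}=\{\Delta_0,\dots,\Delta_n,u_n,v_n\}\,.
\end{equation}
Further, $\{u_0,-v_0\}=\{\pr{0,1},\pr{1,1}\}$, and each step replaces one of $u_n,-v_n$ by their sum $w_n$. Hence $u_n$ and $-v_n$ are of the form $\pr{p,q}$ with $0\leq p\leq q$, $q\geq1$, while $w_n$ is of this form with $1\leq p<q$. In particular $Q(v_n)<0<Q(u_n)$, and $m_n$ can be computed by Remark~\ref{r:compute}.

\begin{lem}\label{l:increasing}
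The sequence $(m_n)$ is strictly increasing, it grows exponentially, and $m_{n+1}-m_n\to\infty$.
\end{lem}

\begin{proof}
The difference $w_{n+1}-w_n=\pr{p,q}$ is the one of $u_n,-v_n$ with the smaller modulus. By Proposition~\ref{p:height}, \eqref{eq:super} and~\eqref{eq:const}, we have $m_{n+1}-m_n\geq h(p,q)\geq cp$. Here $p\to\infty$, since $0\neq p-q\theta\to0$. If $p=0$, then $q\theta<\frac12$. This forces $a>b$, since $a=b$ gives $\theta=a/\beta>\frac12$, and~\eqref{eq:const} again yields $h(p,q)\geq1$. Finally, Proposition~\ref{p:height} gives $m_n=(1-\theta)(\beta-\beta')Q(w_n)+O(1)$. The numbers $Q(w_n)$ are the successive denominators of the convergents and intermediate fractions of $\theta$. They grow exponentially, because $\theta$ has bounded partial quotients.
\end{proof}

Corollary~\ref{c:convex} makes the usual argument for the three-distance theorem available.

\begin{lem}\label{l:threedist}
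Every distance in $X$ is equal to some $\Delta_n$. Two points $x,x+\Delta_n\in X$ are consecutive if and only if $x+v_n\in\cR$ and $x+u_n\in\cL$.
\end{lem}

\begin{proof}
Let $x,x+\delta\in X$ with $0<\delta<\Delta_n$, and write $\delta=iu_n+jv_n$. Either $i\geq1$ and $j\leq0$, or $j\geq1$ and $i\leq0$. In the first case $\delta=u_n$ or $Q(\delta)>Q(u_n)>0$, so $x+u_n\in X$ by Corollary~\ref{c:convex}. In the second case we get $x+v_n\in X$ in the same way.

It follows that no $\delta\in(\Delta_{n+1},\Delta_n)$ is a distance, and that $x,x+\Delta_n\in X$ are consecutive if and only if $x+u_n,x+v_n\notin X$. Finally, \eqref{eq:incr} shows that $x+u_n\notin\cR$ and $x+v_n\notin\cL$ for every $x\in X$.
\end{proof}

\begin{prop}\label{p:occur}
The number $\Delta_n$ occurs as a distance in $X$ if and only if $H(\Delta_n)\leq m$. It occurs infinitely often if and only if $H(\Delta_n)\leq m\leq m_n+b-2$.
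\end{prop}

\begin{proof}
The conditions are necessary by Lemma~\ref{l:threedist} and Proposition~\ref{p:persistent}. To prove that they are sufficient, write $\{u_n,-v_n\}=\{\xi,\eta\}$, where the indices $s=Q(\xi)$ and $t=Q(\eta)$ satisfy $1\leq s\leq t$, and where $\eta<\xi$ if $s=t$. Then $\xi+\eta=w_n$ and $-1\leq\eta-\xi\leq t-s$.

By Lemma~\ref{l:threedist} with $z=x+v_n$, the occurrences of $\Delta_n$ correspond to the points $z\in\cR$ with $z+\xi,z+\eta\in X$ and $z+w_n\in\cL$. Such a point has index $R\geq-s$. Those of index $R$ form the set $I_R\cap J_R$, where
\begin{equation}\label{eq:IJ}
\begin{aligned}
I_R&=\{z: Q(z)=R,\ \rho_R<z\leq\rho_{R+s}-\xi\}\,,\\
J_R&=\{z: Q(z)=R,\ \lambda_{R+t}-\eta\leq z<\lambda_{R+s+t}-w_n\}\,.
\end{aligned}
\end{equation}
Indeed, the two remaining conditions $z+\xi\geq\lambda_{R+s}$ and $z+\eta\leq\rho_{R+t}$ follow from the displayed ones by~\eqref{eq:incr} and $\eta-\xi\leq t-s$. Both $I_R$ and $J_R$ are intervals in the same coset of $\Z$, and they are non-empty by~\eqref{eq:incr}. So they intersect if and only if
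$$
(A_R)\quad \lambda_{R+t}-\rho_{R+s}\leq\eta-\xi\qquad\text{and}\qquad (B_R)\quad \lambda_{R+s+t}-\rho_R>w_n+1\,.
$$

If $(A_R)$ fails, then $\lambda_{R+t}-\rho_{R+s}\geq\eta-\xi+1\geq0$. For $S=R\pm1$, $S\geq-s$, we then get from~\eqref{eq:incr}
$$
\lambda_{S+s+t}-\rho_S>\lambda_{R+t}-\rho_{R+s}+2s\geq2\,,
$$
so that $(B_S)$ holds. Consequently, if $(A_{R_1})$ and $(B_{R_2})$ hold, then both conditions hold at some $R$ between $R_1$ and $R_2$, inclusive. To find it, move from $R_1$ towards $R_2$, and stop just before the first failure of $(A_R)$, or at $R_2$ if there is none.

Let $H(\Delta_n)\leq m$. Then $X$ contains two points differing by $\Delta_n$, and also their translates by $\beta^N$ for all large $N$. Hence $(A_R)$ holds for infinitely many $R$. As $(B_{-1})$ is trivially true, $\Delta_n$ occurs. If moreover $m\leq m_n+b-2$, then $w_n$ is persistent, which means that $(B_R)$ holds for infinitely many $R$. Then $\Delta_n$ occurs infinitely often.
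\end{proof}

We can now list the distances. Put $N(m)=\#\{n\geq0: m_n\leq m\}$.

\begin{thm}\label{t:explicit}
Let $\beta$ be a quadratic Pisot number and $m>\beta-1$. If $\beta'<0$ and $m=\lfloor\beta\rfloor$, then the distances in $X^m(\beta)$ are $1$ and $u_0$, and both occur infinitely often. In all other cases put $n=N(m)$ and $n_0=N(m-b+1)$. Then the distances in $X^m(\beta)$ are exactly $\Delta_0,\dots,\Delta_n,u_n,v_n$, and
$$
\cD^m(\beta)=\{\Delta_{n_0},\dots,\Delta_n,u_n,v_n\}\,.
$$
In particular, $l^m(\beta)=\min\{u_n,v_n\}$, $L^m(\beta)=\Delta_{n_0}$, and
\begin{equation}\label{eq:count}
\#\cD^m(\beta)=3+\#\{i\geq0: m_i\leq m\leq m_i+b-2\}\,.
\end{equation}
\end{thm}

\begin{proof}
Clearly $H(1),H(u_0)\leq\lfloor\beta\rfloor$. If $\eps=1$, then $v_0=(a-b)+(a-1)\beta-\beta^2$ has height at most $\lfloor\beta\rfloor$. If $\eps=-1$, then $v_0=a+1-\beta$ has height at most $a+1$, while~\eqref{eq:const} and Proposition~\ref{p:height} show that $H(v_0)$ and all $m_i$ are at least $c+b=a+1$. The case $\eps=-1$, $m=a$ now follows from~\eqref{eq:list} and Proposition~\ref{p:occur}.

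In the other cases $1,u_0,v_0$ have height at most $m$. Since $(m_i)$ is increasing, the numbers $\Delta_i$ of height at most $m$ form the set~\eqref{eq:list}. By Proposition~\ref{p:occur}, those which occur only finitely often are the ones with $m_i\leq m-b+1$, that is, with $i<n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Lemma~\ref{l:increasing}, the interval $[m-b+2,m]$ contains at most $b-1$ terms of $(m_i)$, and at most one when $m$ is large. So Theorem~\ref{t:explicit} gives the bound $b+2$ and item 2.

Let $\beta^2=b\beta+b$. Then $u_0=\theta$ and $u_0/v_0=\beta>b$, so $w_i=\pr{i+1,i+2}$ for $0\leq i<b$. Since $(1-\theta)(\beta+1)=c=1$, it follows from~\eqref{eq:const} and Proposition~\ref{p:height} that
$$
i+1\leq h(i+1,i+2)\leq(1-\theta)\big((i+2)\beta+i+1\big)<i+2\,.
$$
Thus $m_i=b+i+1$ for $0\leq i<b$, and~\eqref{eq:count} gives $\#\cD^{2b}(\beta)=b+2$.
\end{proof}

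The \emph{frequency} of a distance $\Delta$ is the limit of $\frac1k\#\{i<k:y_{i+1}-y_i=\Delta\}$ as $k\to\infty$. We write $t_+=\max\{t,0\}$.

\begin{thm}\label{t:freq}
Let $\beta$ be a quadratic Pisot number, $m>\beta-1$, and $\Omega=\frac{m-b+1}{1-\theta}$. There is a unique function $\nu:\Z[\beta]\to\R$ such that $\nu(x)-(x')_+$ is bounded and
\begin{equation}\label{eq:nu}
\nu(\pr{p,q})=\frac1\beta\sum_{i=0}^{b-1}\nu\big(\pr{q,r^{(i)}}\big)\,,\qquad r^{(i)}=\Big\lceil\frac{aq-\eps p-m+i}{b}\Big\rceil\,.
\end{equation}
With $\xi,\eta$ as in the proof of Proposition~\ref{p:occur}, the frequency of $\Delta_n$ is
$$
\frac{\nu(\eta-\xi)-2\nu(\eta)+\nu(\eta+\xi)}{\Omega}\,.
$$
If $\cD^m(\beta)=\{u_n,v_n,u_n+v_n\}$, then the frequencies of these distances are, in this order,
$$
1-\frac{|u_n'|}{\Omega}\,,\qquad 1-\frac{|v_n'|}{\Omega}\,,\qquad \frac{|u_n'|+|v_n'|}{\Omega}-1\,.
$$
\end{thm}

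\begin{proof}
The conjugate $[Q,P]'=P-\beta Q$ is bounded on $X$. Hence $\phi(Q)$ and $\psi(Q)$ equal $\beta Q+O(1)$, and $E_Q(x)=x'+O(1)$ uniformly in $Q$ and $x$. Let $\overline\nu(x)$ and $\underline\nu(x)$ be the upper and lower limits of $\frac1T\sum_{Q<T}E_Q(x)_+$, where the finitely many undefined terms are omitted. Both are at a bounded distance from $(x')_+$.

The integers $r^{(i)}$ differ by at most $1$, and their sum is $aq-\eps p-m+b-1$. So~\eqref{eq:E} gives
$$
E_Q(\pr{p,q})_+=\sum_{i=0}^{b-1}\big(r_Q(q)-r^{(i)}\big)_+\,.
$$
Fix $q,r$ and consider the points $x\notin\cR$ with $x+\pr{q,r}\notin\cL$. For large $R$, there are $E_R(\pr{q,r})_+$ of them with index $R$. For large $Q$, by~\eqref{eq:rows}, there are $(r_Q(q)-r)_+$ of them with level $Q$ if $\eps=1$, and with level $Q+q$ if $\eps=-1$. The level of these points is $\beta$ times their index, up to $O(1)$. Therefore
\begin{equation}\label{eq:double}
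\sum_{Q<T}(r_Q(q)-r)_+=\sum_{R<T/\beta}E_R(\pr{q,r})_++O(1)\,.
\end{equation}
It follows that $\overline\nu$ satisfies~\eqref{eq:nu} with $\leq$, and $\underline\nu$ satisfies it with $\geq$. So the finite supremum of $\overline\nu-\underline\nu$ is at most $b/\beta=\theta$ times itself. Thus $\nu=\overline\nu=\underline\nu$ is a solution, and the same estimate proves uniqueness.

The number of points of $X$ of index $Q$ is $E_Q(0)=b\,r_Q(0)+m-b+1$, where $r_Q(0)>0$. By~\eqref{eq:double} we get $\nu(0)=\theta\nu(0)+m-b+1$, so $\nu(0)=\Omega$. For $R\geq0$, inclusion and exclusion in~\eqref{eq:IJ} gives
$$
\#(I_R\cap J_R)=E_{R+s}(\eta-\xi)_+-E_R(\eta)_+-E_{R+s}(\eta)_++E_R(\eta+\xi)_+\,.
$$
Since $x=(\beta-\beta')Q(x)+O(1)$ on $X$, we may count points by index instead of size. This proves the first formula, and also that $y_k\sim(\beta-\beta')k/\Omega$.

For the last statement, let $U$ of the first $k$ distances lie in $\{u_n,\Delta_n\}$, and let $V$ of them lie in $\{v_n,\Delta_n\}$. Then $Uu_n+Vv_n=y_k+O(1)$ and $Uu_n'+Vv_n'=O(1)$. We have $u_n'<0<v_n'$, and so $u_nv_n'-v_nu_n'=\beta-\beta'$. Solving the system gives $U/k\to|v_n'|/\Omega$ and $V/k\to|u_n'|/\Omega$, which yields the three frequencies.
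\end{proof}

\section{Spectra of Pisot numbers of higher degree}\label{sec:higher}

Let $\beta$ be a Pisot number of degree $d\geq3$ with minimal polynomial $F(t)=(t-\beta)G(t)$. We identify the algebra $V=\R[t]/(G)$ with $\R^{d-1}$ by means of the basis $1,t,\dots,t^{d-2}$, and use the maximum norm. The map $A\mapsto(A(\beta),A\bmod G)$ is an isomorphism of $\R[t]/(F)$ onto $\R\times V$. For $x=A(\beta)$ with $A\in\Z[t]$, put $x^\star=A\bmod G$. The pairs $(x,x^\star)$ form a lattice in $\R\times V$, whose covolume we denote by $D$. For $W\subset V$ we have the cut-and-project set
$$
\Sigma(W)=\{x\in\Z[\beta]:x^\star\in W\}\,.
$$
The powers $t^j$ tend to $0$ exponentially in $V$, and any $d-1$ consecutive powers form a basis. Hence $\Z[\beta]^\star$ is dense in $V$. By adding large powers of $\beta$, we see that $\Sigma(W)$ has arbitrarily large elements whenever $W$ is open and non-empty.

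The set
$$
Z=\Big\{\sum_{j\geq0}x_jt^j: x_j\in[0,1]\Big\}\subset V
$$
is compact and convex, and it contains $[0,1]^{d-1}$. Obviously $X^m(\beta)\subset\Sigma(mZ)$. The following partial converse plays the role of the approximation from inside used in~\cite{MPP} for quadratic units.

\begin{prop}\label{p:inner}
Let $K$ be a compact subset of the interior of $Z$. For every sufficiently large $m$, all sufficiently large elements of $\Sigma(mK)$ belong to $X^m(\beta)$.
\end{prop}

\begin{proof}
Let $\kappa-1$ be half the sum of the moduli of the coefficients of $F$. For large $m$ we have $m-\kappa>\beta\kappa$ and $mK\subset\kappa\sum_{j\geq0}t^j+(m-2\kappa)Z$. Each $x\in\Sigma(mK)$ then satisfies $x^\star=\sum_{j\geq0}x_jt^j$ with real $x_j\in[\kappa,m-\kappa]$.

Fix a large $n\geq d$. The intervals $[\kappa,m-\kappa]\cdot(\beta^n+\dots+\beta^N)$, $N\geq n$, cover a half-line. So for large $x$ there are $N\geq n$ and $y\in[\kappa,m-\kappa]$ such that
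$$
A_0=\sum_{j<n}x_jt^j+y\sum_{j=n}^Nt^j
$$
satisfies $A_0(\beta)=x$. In $V$, the polynomial $A_0$ differs from $x^\star$ by at most $m\sum_{j\geq n}\|t^j\|$. If $n$ is large enough in terms of $m$ and $\beta$, this error can be removed by adding a real polynomial of degree less than $d$ which vanishes at $\beta$ and has coefficients in $[-1,1]$. We obtain a polynomial $A$ of degree $N$, with all $N+1$ coefficients in $[\kappa-1,m-\kappa+1]$, whose image in $\R\times V$ is $(x,x^\star)$.

Thus $A=B+FS$, where $B\in\Z[t]$, $\deg B<d$, $B(\beta)=x$, and $S\in\R[t]$ has degree $N-d$. Round each coefficient of $S$ to a nearest integer. This changes each coefficient of $B+FS$ by at most $\kappa-1$, and does not increase the degree. The resulting polynomial has coefficients in $\{0,\dots,m\}$ and takes the value $x$ at $\beta$.
\end{proof}

Item 1 of Theorem~\ref{t:2} follows by combining this with Garsia's norm estimate~\cite{Garsia} and the lattice argument for the Boshernitzan--Dyson theorem on gaps of linear forms, as given by Haynes and Marklof~\cite{HaynesMarklof}.

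\begin{proof}[Proof of Theorem~\ref{t:2}]
{\bf Item 1.} The lattices $\Lambda_\mu=\{(\mu^{d-1}x,x^\star/\mu):x\in\Z[\beta]\}$, $\mu>0$, all have covolume $D$. The norm of a non-zero $x\in\Z[\beta]$ is a non-zero integer, so $|x|\,\|x^\star\|^{d-1}$ is bounded below. Hence the lattices $\Lambda_\mu$ are uniformly discrete, uniformly in $\mu$. By Mahler's compactness theorem, their covering radii are bounded by some $R$.

Choose $z$ and $\delta>0$ such that the closed ball $K$ with centre $z$ and radius $\delta R$ lies in the interior of $Z$. Using $\Lambda_{\delta m}$, we see that every real number is within $R(\delta m)^{1-d}$ of $\Sigma(mK)$. Proposition~\ref{p:inner} gives $L^m(\beta)=O(m^{1-d})$ for large $m$, and for the remaining $m$ we have $L^m(\beta)\leq1$. Every distance $\Delta$ satisfies $\Delta^\star\in m(Z-Z)$, which gives the lower bound for $l^m(\beta)$. Moreover, the elements of $\cD^m(\beta)$ correspond to points of $\Lambda_m$ in a fixed bounded set, so their number is bounded.

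\smallskip\noindent
{\bf Item 2.} For $N>j$, both $\beta^N$ and $\beta^N+\beta^j$ are in the spectrum. Hence $\cD^m(\beta)$ generates the group $\Z[\beta]$, and it has at least $d$ elements. Suppose that for infinitely many $m$ it has exactly $d$ elements $g_1,\dots,g_d$. They then form a basis of $\Z[\beta]$.

For such $m$, let $(f_1,\dots,f_d)$ be a limit point of the proportions of $g_1,\dots,g_d$ among the first $k$ distances, and let $\bar g=\sum f_ig_i$. Since $y_k^\star$ is bounded, $\sum f_ig_i^\star=0$. It follows that
$$
D=\bar g\,|\det(g_2^\star-g_1^\star,\dots,g_d^\star-g_1^\star)|\,.
$$
For a convex body $W$, the set $\Sigma(W)$ has uniform density $\operatorname{vol}(W)/D$, see~\cite[Chapter~7]{BaakeGrimm}. Thus $1/\bar g\leq\operatorname{vol}(mZ)/D$. So the vectors $(g_i^\star-g_1^\star)/m$ span a lattice $\Gamma_m\subset V$ of covolume at most $\operatorname{vol}(Z)$.

A non-zero number $\sum n_ig_i$ with $\sum n_i=0$ is not a difference of two large points of the spectrum, because such a difference has coefficients of one sign. By Proposition~\ref{p:inner}, for each compact $K$ in the interior of $Z$ we therefore have $\Gamma_m\cap(K-K)\subset\{0\}$ when $m$ is large. By Mahler's theorem, a subsequence of $\Gamma_m$ converges to a lattice $\Gamma$. Its covolume is at most $\operatorname{vol}(Z)$, and the translates of $Z$ by $\Gamma$ have disjoint interiors. Hence they tile $V$, and the convex body $Z$ is a polytope.

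Each segment $[0,1]t^j$ is a Minkowski summand of $Z$, so it is parallel to an edge of $Z$. Therefore two of the vectors $t^j$ are parallel, and some $t^j$ with $j\geq1$ is a scalar in $V$. As $d\geq3$, two distinct conjugates of $\beta$ then have the same $j$-th power. Applying an automorphism which sends one of them to $\beta$, we contradict the Pisot property.

\smallskip\noindent
{\bf Item 3.} Put $\mu=N+3$ and $F=t^d-at^{d-1}-1$, where $a$ is a large even integer. By Rouch\'e's theorem, $F$ has $d-1$ zeros in the open unit disc. So it is the minimal polynomial of a Pisot unit $\beta>a$. We have $\beta-a=\beta^{1-d}$ and
$$
G=t^{d-1}+\beta^{1-d}(t^{d-2}+\beta t^{d-3}+\dots+\beta^{d-2})\,.
$$
As $a\to\infty$, the polynomial $G$ tends to $t^{d-1}$, and multiplication by $t$ on $\R^{d-1}$ tends to the nilpotent shift. So for large $a$,
\begin{equation}\label{eq:cube}
[0,\mu]^{d-1}\subset\mu Z\subset[-\tfrac14,\mu+\tfrac14]^{d-1}\,.
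\end{equation}
The positive unit $\gamma=(\beta-a)^a$ has $\gamma^\star=a^a(1-t/a)^a$. Hence multiplication by $a^{-a}\gamma^\star$ tends to the matrix $S_\infty$ of multiplication by $e^{-t}$ in $\R[t]/(t^{d-1})$. Its first two columns are
$$
{\bf v}=(1,-1,\tfrac12,-\tfrac16,\dots)\,,\qquad {\bf w}=(0,1,-1,\tfrac12,\dots)\,.
$$

By Dirichlet's unit theorem, the units of $\Z[\beta]$ are cocompact in the group of elements of norm $\pm1$ of the algebra $\R\times V$. In the compact quotient, the powers of $(2^{1-d},2)$ return to every neighbourhood of the identity. So there are arbitrarily large $n$ and positive units $\sigma$ with $2^{-n}\sigma^\star$ arbitrarily close to $1$. Put $m=\mu a^a2^n$ and $\tau=\sigma\gamma$, and let $S$ be the matrix of multiplication by $(\mu/m)\tau^\star$. Choosing first $a$ and then $n$, we can make $S$ as close to $S_\infty$ as we wish, for one $\beta$ and infinitely many $m$. We show that then $\tau(\beta-j)\in\cD^m(\beta)$ for $j=1,\dots,N$, provided $m$ is large.

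Let $z=(j+\frac12,\frac12,\frac\mu2,\dots,\frac\mu2)$. Both $z$ and $z+{\bf w}-j{\bf v}$ lie in $[\frac12,\mu-\frac12]^{d-1}$. Take a large $x\in\Z[\beta]$ with $\|(\mu/m)x^\star-z\|<\frac18$. By~\eqref{eq:cube} and Proposition~\ref{p:inner}, both $x$ and $x+\tau(\beta-j)$ belong to $X^m(\beta)$. Suppose that a point of the spectrum lies strictly between them. Since $\tau$ is a unit, it has the form $x+\tau y$ with $y\in\Z[\beta]$, $0<y<\beta-j$, and
\begin{equation}\label{eq:between}
(\mu/m)x^\star+Sy^\star\in\mu Z\,.
\end{equation}
In particular $\|y^\star\|\leq C$, where $C$ depends only on $\mu$ and $d$. Write $y=A(\beta)$ with $A\in\Z[t]$, $\deg A<d$. Then $A=kG+y^\star$ with $k\in\Z$. Evaluating at $\beta$ gives $|k|\beta^{d-1}\leq\beta+dC\beta^{d-2}$. As $d\geq3$, this forces $k=0$ for large $a$, so the coefficients of $A$ are bounded by $C$. For large $a$, the condition $0<A(\beta)<\beta-j$ now leaves only the cases $y=i$ with $1\leq i\leq C$, and $y=\beta-i$ with $j<i\leq C$.

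In the first case, the second coordinate of $z+S_\infty y^\star=z+i{\bf v}$ is at most $-\frac12$. In the second case, the first coordinate of $z+S_\infty y^\star=z+{\bf w}-i{\bf v}$ is at most $-\frac12$. For $S$ close enough to $S_\infty$, both contradict~\eqref{eq:cube} and~\eqref{eq:between}. So $x$ and $x+\tau(\beta-j)$ are consecutive, and there are infinitely many such $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:converse}]
For an integer $\beta$ all distances are equal to $1$. If $\beta$ is not a Pisot number, then $l^m(\beta)=0$ by~\cite{Feng}, so the distances take infinitely many values. Quadratic Pisot numbers are covered by Theorem~\ref{t:1}, and those of higher degree by item 2 of Theorem~\ref{t:2}.
\end{proof}

\section{Comments}

\begin{itemize}
\item The smallest quadratic Pisot number which is not a unit is $\beta=1+\sqrt3$. Here $a=b=2$, $\eps=-1$, and the numbers $w_n=\pr{p,q}$ correspond to the fractions $p/q=\frac12,\frac23,\frac34,\frac57,\frac8{11},\frac{11}{15},\frac{19}{26},\dots$. Proposition~\ref{p:height} gives $m_n=3,4,5,8,12,15,25,\dots$, and these are exactly the values of $m$ for which four distances occur infinitely often. For instance,
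$$
\cD^3(\beta)=\{1,\ \sqrt3-1,\ 2\sqrt3-3,\ 2-\sqrt3\}\,.
$$

\item By Theorem~\ref{t:explicit}, the values which occur as distances only finitely often are $\Delta_0,\dots,\Delta_{n_0-1}$. Their number is of order $\log m$. So the restriction to $\cD^m(\beta)$ in Theorem~\ref{t:1} is necessary, even for units.

\item For $d\geq3$ we have not determined the best constant $C(\beta)$ in Theorem~\ref{t:2}. Nor have we treated the spectra with a negative base or a shifted alphabet, which for quadratic units are described in~\cite{MPP}.
\end{itemize}

\end{document}
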